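\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\om}{\overline{m}}
\newcommand{\eps}{\varepsilon}
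\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal rates of approachability for arbitrary convex sets\\ in games with partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal rates of approachability under partial monitoring are known when the target is a polytope. We show that in every finite game, every approachable closed convex set can be approached at the rate $T^{-1/3}$, and at the rate $T^{-1/2}$ if the signals do not depend on the action of the decision maker. These rates are optimal, they carry no logarithmic factor, and their constants do not depend on the target. We then determine the rate of each individual set in each individual game: up to logarithmic factors and a term of order $T^{-1/2}$, it is given by a one-shot formula. We finally show that all exponents in $[1/3,1/2)$ occur in a single game.
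\end{abstract}

\section{Introduction.}

The approachability theorem of Blackwell~\cite{Bla56} tells when a decision maker can drive an average of vector payoffs to a closed convex set, whatever Nature does. It also tells how fast: after $T$ rounds the distance is of order at most $T^{-1/2}$, regardless of the shape of the set. This paper studies the same question under partial monitoring, where the decision maker sees only a random signal whose law depends on the two actions played.

Regret minimization in this setting goes back to Rustichini~\cite{Rus99}, and the approachable convex sets were characterized by Perchet~\cite{Per11}. Mannor, Perchet, and Stoltz~\cite{MPS11} (see also~\cite{MPS14}) obtained the rate $T^{-1/5}$, up to logarithmic factors, in two cases: for all convex sets when the game is bi-piecewise linear, and for all games when the set is a polytope. Kwon and Perchet~\cite{KP17} improved the rate for polytopes to $T^{-1/3}$, and to $T^{-1/2}$ when the signals depend on the action of Nature only. The exponent $1/3$ is the best possible in general, by a lower bound of Cesa-Bianchi, Lugosi, and Stoltz~\cite{CLS06}. The constants in these upper bounds depend on the polytope, so the rates do not pass to general convex sets by approximation.

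A finer problem is to find the rate of a given game. For regret minimization, Lattimore~\cite{Lat22} showed that the exponent is determined by an information ratio. He asked whether such ideas extend to approachability.

\paragraph{Our contributions.}
Theorem~\ref{th:main} gives the rates $T^{-1/3}$ and $T^{-1/2}$ for all approachable closed convex sets, with no structural assumption on the game. The strategy is explicit and does not need to know $T$. In the two cases treated in~\cite{MPS11}, a variant has constant per-round complexity. Theorem~\ref{th:instance} addresses the question of~\cite{Lat22}. It identifies the minimax rate of every approachable closed convex set, up to logarithmic factors and Blackwell's term $T^{-1/2}$, when the distance is controlled at all rounds up to $T$.

\paragraph{Outline.}
Section~\ref{sec:basics} sets up the model. Section~\ref{sec:worst} constructs and analyzes the strategy with the optimal worst-case rate. Section~\ref{sec:instance} characterizes the rate of a given set in a given game. Section~\ref{sec:example} computes this rate on a family of examples and lists what remains open. Two auxiliary lemmas are proved in the appendix.

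\section{Some basic facts on games with partial monitoring.}
\label{sec:basics}

We follow the notation of~\cite{MPS11}. The decision maker (first player) and Nature (second player) have finite action sets $\cI$ and $\cJ$, and $\cH$ is a finite set of signals. The cardinalities of these sets are $N_\cI$, $N_\cJ$, and $N_\cH$. A game consists of a payoff function $r:\cI\times\cJ\to\R^d$ and a signaling structure $H:\cI\times\cJ\to\Delta(\cH)$, both extended bilinearly. We let $R=\max_{i,j}\|r(i,j)\|_2$ and assume that $R>0$.

At round $t$ the players choose $I_t$ and $J_t$ simultaneously, possibly at random. The first player then observes only a signal $S_t$ drawn from $H(I_t,J_t)$. The second player observes everything. Given a closed convex set $\cC\subseteq\R^d$, we study
\[
D_T=\max_{t\leq T}\ t\,\dist(\overline r_t,\cC),
\qquad\text{where}\qquad
\overline r_t=\frac1t\sum_{s=1}^t r(I_s,J_s).
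\]
In particular, $\dist(\overline r_T,\cC)\leq D_T/T$. By convexity of $\cC$, for all $z,z'\in\R^d$ and $t,t'>0$,
\begin{equation}
\label{eq:subadd}
\dist\bigl(z+z',(t+t')\cC\bigr)\leq\dist(z,t\cC)+\dist(z',t'\cC).
\end{equation}

\paragraph{The approachability condition.}
The \emph{flag} of $\bq\in\Delta(\cJ)$ is $\tH(\bq)=(H(i,\bq))_{i\in\cI}\in\R^{\cI\times\cH}$. We write $\tH_j$ for the flag of the pure action $j$ and $\cF$ for the polytope of all flags. The payoffs compatible with $\bp\in\Delta(\cI)$ and $\sigma\in\cF$ form the polytope
\[
\om(\bp,\sigma)=\bigl\{r(\bp,\bq):\ \bq\in\Delta(\cJ),\ \tH(\bq)=\sigma\bigr\}.
\]
Perchet~\cite{Per11} proved that $\cC$ is approachable if and only if
\begin{equation}
\label{eq:APM}
\tag{APM}
\forall\,\sigma\in\cF,\quad\exists\,\bp^\star(\sigma)\in\Delta(\cI),\qquad
\om\bigl(\bp^\star(\sigma),\sigma\bigr)\subseteq\cC .
\end{equation}
We assume this throughout and fix such a response function $\bp^\star$, of which no regularity is required. Note that every $r(\bp,\bq)$ is then within distance $2R$ of $\cC$.

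\paragraph{A deviation lemma.}
A norm on a finite-dimensional space is called $\beta$--smooth if $\Psi=\|\cdot\|^2$ is differentiable and
$\Psi(z+z')\leq\Psi(z)+\ip{\nabla\Psi(z)}{z'}+\beta\Psi(z')$ for all $z,z'$.
It is classical that the $\ell^p$--norm is $(p-1)$--smooth for $p\geq2$. The next lemma, proved in Appendix~\ref{app:dev}, is a variant of the inequalities of Pinelis~\cite{Pin94}. Its last assumption holds in particular for martingales.

\begin{lemma}
\label{lm:dev}
Consider a $\beta$--smooth norm and an adapted sequence $Z_0=0,Z_1,\dots,Z_n$ with increments $\Delta_t=Z_t-Z_{t-1}$. Let $\E_t$ denote the conditional expectation given the past of step $t$. Assume that for some $b,\nu>0$ and all $t$,
\[
\|\Delta_t\|\leq b,\qquad \E_t\|\Delta_t\|^2\leq\nu,\qquad
\E_t\ip{\nabla\Psi(Z_{t-1})}{\Delta_t}\leq0 .
\]
Then for all $\zeta>0$, with probability at least $1-e^{-\zeta}$,
\[
\max_{t\leq n}\|Z_t\|\leq\sqrt{2\beta n\nu}+\sqrt{2n\nu\zeta}+2b\zeta .
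\]
\end{lemma}

\section{Approachability of arbitrary convex sets at the optimal worst-case rate.}
\label{sec:worst}

We work with support functions, as is done for general convex sets in~\cite{MPS13}. In a given direction, the largest payoff compatible with a flag is a concave function of that flag, whereas the signals provide unbiased estimates of its linear functions. We therefore let the first player choose, together with his mixed action, a linear upper bound on the payoff in each direction. These upper bounds can be taken Lipschitz in the direction, which lets us control all directions at once with no logarithmic loss.

\subsection{Linear upper bounds on the payoffs -- A geometric lemma.}

\begin{lemma}
\label{lm:dual}
There is a constant $\kappa\geq1$, depending only on $H$, with the following property. For every $\sigma\in\cF$ there is a mapping $y_\sigma:\R^\cJ\to\R^{\cI\times\cH}$ such that $y_\sigma(0)=0$ and, for all $w,w'\in\R^\cJ$,
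\begin{enumerate}
\item[(i)] $\ip{y_\sigma(w)}{\tH_j}\geq w_j$ for all $j\in\cJ$;
\item[(ii)] $\ip{y_\sigma(w)}{\sigma}=\max\{\ip{w}{\bq}:\ \bq\in\Delta(\cJ),\ \tH(\bq)=\sigma\}$;
\item[(iii)] $\|y_\sigma(w)-y_\sigma(w')\|_1\leq\kappa\|w-w'\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the span of the $\tH_j$. Call $B\subseteq\cJ$ a basis if $(\tH_j)_{j\in B}$ is a basis of $E$. For a basis $B$, let $A_Bw$ be the unique $y\in E$ with $\ip{y}{\tH_j}=w_j$ for all $j\in B$, and let $W_B$ be the closed convex cone of those $w$ for which $A_Bw$ satisfies~(i). Let $\kappa\geq1$ bound the norms of all the $A_B$ as operators from $\ell^\infty$ to $\ell^1$. For $\sigma'\in E$, denote by $\mathcal B(\sigma')$ the family of bases $B$ such that $\sigma'$ lies in the cone generated by $(\tH_j)_{j\in B}$.

These cones are closed and finitely many, so $\mathcal B(\sigma')\subseteq\mathcal B(\sigma)$ for all $\sigma'$ near $\sigma$. We pick such a $\sigma'$ in the cone generated by all the $\tH_j$, and outside every proper subspace of $E$ spanned by some of them. Consider the linear program
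\[
\max\Bigl\{\ip{w}{\bq}:\ \bq\in\R_+^\cJ,\ \textstyle\sum_jq_j\tH_j=\sigma'\Bigr\}.
\]
It is feasible, and it is bounded because the entries of each $\tH_j$ sum to $N_\cI$. It therefore has an optimal basis, that is, some $B\in\mathcal B(\sigma')$ with $w\in W_B$. By the choice of $\sigma'$, the primal solution associated with any such $B$ is positive on all of $B$. Complementary slackness then shows that $A_Bw$ is the only dual solution in $E$.

Thus the cones $W_B$, for $B\in\mathcal B(\sigma')$, cover $\R^\cJ$, and the mappings $A_B$ agree where the cones overlap. They define a continuous piecewise linear mapping $y_\sigma$, which vanishes at $0$ and satisfies (i) and~(iii). Finally, let $w\in W_B$ with $B\in\mathcal B(\sigma')\subseteq\mathcal B(\sigma)$. Then $\sigma=\tH(\bq)$ for some $\bq\in\Delta(\cJ)$ supported by $B$, so that $\ip{y_\sigma(w)}{\sigma}=\ip{w}{\bq}$. Together with~(i), this gives~(ii).
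\end{proof}

\subsection{Construction of a lifted game and of the strategy.}

The strategy proceeds in regimes. We fix here the length $n$ of a regime.

\paragraph{A tree of directions.}
Let $k_n\geq1$ be the least integer with $2^{-k_n}\leq n^{-1/2}$. Let $U_0=\{0\}$. For $1\leq k\leq k_n$, let $U_k$ be a $2^{-k}$--net of the Euclidean unit ball of $\R^d$, contained in this ball and of cardinality at most $(1+2^{k+1})^d\leq5^{kd}$. Each $v\in U_k$ is given a parent $v^-\in U_{k-1}$ with $\|v-v^-\|_2\leq2^{1-k}$. We denote by $U$ the disjoint union of $U_1,\dots,U_{k_n}$. For $f\in\R^U$, extended by the value $0$ at the root, we define
\[
\|f\|=\Biggl(\sum_{k=1}^{k_n}\sum_{v\in U_k}\Bigl(2^{k/2}\bigl|f(v)-f(v^-)\bigr|\Bigr)^{8d}\Biggr)^{1/(8d)} .
\]
This norm encodes the classical chaining argument; see~\cite{GG15} for another use of chaining in online learning. It is the $\ell^{8d}$--norm of an injective linear image of $f$, hence it is $8d$--smooth. Since $\sum_{k\geq1}2^{-k/2}\leq3$ and $\sum_{k\geq1}5^{kd}\,2^{-4kd}\leq1$,
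\begin{equation}
\label{eq:norm}
\frac13\max_{v\in U}|f(v)|\ \leq\ \|f\|\ \leq\ \max_{k}\,\max_{v\in U_k}\,2^{k}\bigl|f(v)-f(v^-)\bigr| .
\end{equation}

\paragraph{Lifted actions.}
Let $\cX$ be the polytope of all $\bx=(\bp,(y_v)_{v\in U})$, where $\bp\in\Delta(\cI)$ and $y_v\in\R^{\cI\times\cH}$, such that for all $k$, all $v\in U_k$, and all $j\in\cJ$,
\begin{equation}
\label{eq:lift}
\ip{y_v}{\tH_j}\geq\ip{v}{r(\bp,j)}
\qquad\text{and}\qquad
\|y_v-y_{v^-}\|_1\leq\kappa R\,2^{1-k},
\end{equation}
with the convention that $y$ vanishes at the root. The lifted payoff against $\xi\in\R^{\cI\times\cH}$ is $F(\bx,\xi)=(\ip{y_v}{\xi})_{v\in U}$. It is bilinear, and by~\eqref{eq:norm},
\begin{equation}
\label{eq:Fbound}
\|F(\bx,\xi)\|\leq2\kappa R\,\|\xi\|_\infty .
\end{equation}

Let $\varphi_\sigma(u)=\max\{\ip{u}{z}: z\in\om(\bp^\star(\sigma),\sigma)\}$. We also view $\varphi_\sigma$ as an element of $\R^U$. Taking $\bp=\bp^\star(\sigma)$ and $y_v=y_\sigma\bigl((\ip{v}{r(\bp,j)})_{j\in\cJ}\bigr)$, we obtain from Lemma~\ref{lm:dual} that
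\begin{equation}
\label{eq:response}
\forall\,\sigma\in\cF,\quad\exists\,\bx^\star(\sigma)\in\cX,\qquad F\bigl(\bx^\star(\sigma),\sigma\bigr)=\varphi_\sigma .
\end{equation}

The strategy is given in Figure~\ref{fig:strat}. It applies the response-based scheme of Bernstein and Shimkin~\cite{BS15} to the lifted game, with the usual importance-weighted estimates of the flags~\cite{LMS08}. We say that the signals are \emph{action-independent} if $H(i,j)$ does not depend on $i$.

\begin{figure}[ht]
\rule{\linewidth}{.5pt}
\small
\emph{For regimes of successive lengths} $n=1,2,4,\dots$, set $\gamma=n^{-1/3}$ and $Z_0=0\in\R^U$.\\
\emph{For the rounds} $t=1,\dots,n$ \emph{of the regime},
\begin{enumerate}
\item compute $\lambda_t=\nabla\Psi(Z_{t-1})$, where $\Psi=\|\cdot\|^2$;
\item compute a saddle point $(\bx_t,\sigma_t)$ of $\min_{\bx\in\cX}\max_{\sigma\in\cF}\ip{\lambda_t}{F(\bx,\sigma)}$, and let $\bp_t$ be the first component of $\bx_t$;
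\item draw $I_t$ with probabilities $\pi_{t,i}=(1-\gamma)p_{t,i}+\gamma/N_\cI$ and observe $S_t$;
\item set $\hH_t=\bigl(\mathbb I_{\{I_t=i,\,S_t=s\}}/\pi_{t,i}\bigr)_{i,s}$ and $Z_t=Z_{t-1}+F(\bx_t,\hH_t)-\varphi_{\sigma_t}$.
\end{enumerate}
\emph{With action-independent signals}, take instead $\gamma=0$ and $\hH_t=(\mathbb I_{\{S_t=s\}})_{i,s}$.\\
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat}A strategy for an arbitrary approachable convex set.}
\end{figure}

\subsection{Rates of convergence of the strategy of Figure~\ref{fig:strat}.}

\begin{theorem}
\label{th:main}
There is a universal constant $c$ such that the following holds for every game $(r,H)$ and every closed convex set $\cC$ satisfying~\eqref{eq:APM}. For all strategies of the second player, all $T\geq1$, and all $\delta\in(0,1)$, the strategy of Figure~\ref{fig:strat} ensures that with probability at least $1-\delta$,
\[
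\dist(\overline r_T,\cC)\ \leq\ \frac{D_T}{T}\ \leq\ c\,\kappa RN_\cI\,\sqrt{d+\ln(1/\delta)}\ \,T^{-1/3}.
\]
With action-independent signals, the bound is $c\,\kappa R\sqrt{d+\ln(1/\delta)}\ T^{-1/2}$.
\end{theorem}

\begin{proof}
In the first three steps we consider one regime and number its rounds from $1$ to $n$. We fix $\zeta>0$ and denote by $\E_t$ the conditional expectation given $J_t$ and all earlier rounds. Note that $\E_t\hH_t=\tH_{J_t}$. The universal constant $c$ may change from line to line.

\medskip\noindent\textbf{Step 1: Control of the lifted payoffs.}
By the saddle point property and~\eqref{eq:response},
\[
\ip{\lambda_t}{F(\bx_t,\tH_{J_t})}\leq\ip{\lambda_t}{F(\bx_t,\sigma_t)}
\leq\ip{\lambda_t}{F(\bx^\star(\sigma_t),\sigma_t)}=\ip{\lambda_t}{\varphi_{\sigma_t}} .
\]
Hence $\E_t\ip{\lambda_t}{Z_t-Z_{t-1}}\leq0$. We also introduce the martingale $W_t=\sum_{s\leq t}F(\bx_s,\tH_{J_s}-\hH_s)$. Since $\|\hH_t\|_\infty\geq1$, the increments of $Z$ and of $W$ have norm at most $4\kappa R\|\hH_t\|_\infty$, by \eqref{eq:Fbound} and~\eqref{eq:response}. In addition,
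\[
\|\hH_t\|_\infty\leq N_\cI/\gamma
\qquad\text{and}\qquad
\E_t\|\hH_t\|_\infty^2=\sum_{i\in\cI}1/\pi_{t,i}\leq N_\cI^2/\gamma .
\]
We apply Lemma~\ref{lm:dev} to both sequences. With probability at least $1-2e^{-\zeta}$,
\begin{equation}
\label{eq:ZW}
\max_{t\leq n}\bigl(\|Z_t\|+\|W_t\|\bigr)\leq c\,\kappa RN_\cI\bigl(n^{2/3}\sqrt{d+\zeta}+n^{1/3}\zeta\bigr).
\end{equation}

\noindent\textbf{Step 2: Back to the original payoffs.}
Let $z_t=\sum_{s\leq t}r(\bp_s,J_s)$ and $\Sigma_t=\sum_{s\leq t}\om(\bp^\star(\sigma_s),\sigma_s)$. The set $\Sigma_t$ is a compact convex subset of $t\cC$, with support function $\sum_{s\leq t}\varphi_{\sigma_s}$. Therefore
\[
\dist(z_t,t\cC)\leq\dist(z_t,\Sigma_t)=\max_{\|u\|_2\leq1}\Bigl(\ip{u}{z_t}-\sum_{s\leq t}\varphi_{\sigma_s}(u)\Bigr).
\]
The function being maximized is $2Rn$--Lipschitz. By the first constraint in~\eqref{eq:lift}, its value at any $v\in U$ is at most $Z_t(v)+W_t(v)$. As $U$ contains an $n^{-1/2}$--net of the ball, \eqref{eq:norm} yields
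\[
\dist(z_t,t\cC)\leq3\bigl(\|Z_t\|+\|W_t\|\bigr)+2R\sqrt n .
\]

\noindent\textbf{Step 3: Pure actions.}
We have $\|r(\pi_s,J_s)-r(\bp_s,J_s)\|_2\leq2\gamma R$, and the vectors $r(I_s,J_s)-r(\pi_s,J_s)$ are martingale increments of Euclidean norm at most $2R$. A third application of Lemma~\ref{lm:dev} shows that with probability at least $1-3e^{-\zeta}$, the quantity
\[
D=\max_{t\leq n}\ \dist\Bigl(\sum_{s\leq t}r(I_s,J_s),\ t\cC\Bigr)
\]
is at most the right-hand side of~\eqref{eq:ZW}, with a larger $c$. We always have $D\leq2Rn$, and $\min\{n,n^{1/3}\zeta\}\leq n^{2/3}\sqrt\zeta$. On the same event, we thus get
\[
D\leq c\,\kappa RN_\cI\,n^{2/3}\sqrt{d+\zeta}.
\]
With action-independent signals, $\gamma=0$ and $\|\hH_t\|_\infty=1$. The same steps and the inequality $\min\{n,\zeta\}\leq\sqrt{n\zeta}$ then give $D\leq c\,\kappa R\sqrt{n(d+\zeta)}$.

\medskip\noindent\textbf{Step 4: Summation over the regimes.}
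The first $T$ rounds meet the regimes of lengths $2^l$ for $0\leq l\leq L=\lfloor\log_2T\rfloor$. In the regime of length $2^l$ we take $\zeta=\ln(6/\delta)+L-l$. The failure probabilities then add up to at most $\delta$. By~\eqref{eq:subadd}, $D_T$ is at most the sum of the quantities $D$ of these regimes. The result follows because $\sum_{k\geq0}2^{-k/2}\sqrt{1+k}$ is finite.
\end{proof}

\subsection{Two cases with a constant per-round complexity.}

A round of the strategy requires one evaluation of $\bp^\star$ and linear programs of total size $T^{O(d)}$. The dependence on $T$ disappears in the two cases of~\cite{MPS11}. The only property of bi-piecewise linear games that we use is the following one, established there: all the sets $\om(\bp,\sigma)$ are convex combinations of finitely many fixed polytopes.

\begin{corollary}
Assume that~\eqref{eq:APM} holds and that either $\cC$ is a polyhedron or the game is bi-piecewise linear. Then the bounds of Theorem~\ref{th:main}, with $c$ depending on $(r,H)$ and $\cC$, are achieved by a strategy that at each round evaluates $\bp^\star$ once and solves a fixed number of linear programs of fixed size.
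\end{corollary}

\begin{proof}
Hoffman's bound~\cite{Hof52} states that for a finite set $U$ of unit vectors there is a constant $c_U$ such that the distance from any $z$ to any nonempty set $\{z':\ip{u}{z'}\leq a_u\ \forall u\in U\}$ is at most $c_U\max_{u\in U}(\ip{u}{z}-a_u)_+$.

If $\cC$ is a polyhedron, let $U$ consist of the normals of its defining inequalities. If the game is bi-piecewise linear, let $U$ contain generators of each cone in the common refinement of the normal fans of the fixed polytopes. In the latter case the support function of $\Sigma_t$ is linear on each of these cones, so $\Sigma_t$ is defined by inequalities with normals in $U$. In both cases,
\[
\dist(z_t,t\cC)\leq c_U\max_{u\in U}\Bigl(\ip{u}{z_t}-\sum_{s\leq t}\varphi_{\sigma_s}(u)\Bigr)_+ .
\]
We run the strategy on the tree with the single level $U_1=U$, with the Euclidean norm on $\R^U$. Then~\eqref{eq:Fbound} holds up to a factor $\sqrt{|U|}$, and the last display is at most $c_U(\|Z_t\|_2+\|W_t\|_2)$. This replaces Step~2, and the other steps are unchanged.
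\end{proof}

\section{The rate of approachability of a given convex set in a given game.}
\label{sec:instance}

We now fix $(r,H)$ and $\cC$ and consider
\[
V_T=\min\max\ \E[D_T],
\]
where the minimum is over the strategies of the first player and the maximum over those of the second player. The minimax rate of approachability is $V_T/T$. Knowing $T$ helps little: by~\eqref{eq:subadd}, playing optimal strategies for the horizons $1,2,4,\dots$ in turn ensures that $\E[D_T]\leq(1+\log_2T)V_T$ for all $T$.

\subsection{Statement of the characterization.}

The squared Hellinger distance between two distributions on a finite set is $h^2(\mu,\nu)=\sum_s(\sqrt{\mu_s}-\sqrt{\nu_s})^2$. We recall that $h$ is a metric that dominates the total variation distance, that $h^2$ is jointly convex, and that $h^2\leq\KL$.

\begin{definition}
For a nonempty closed set $Q\subseteq\Delta(\cJ)$ and $i\in\cI$, let
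$\omega_i(Q)=\max_{\bq,\bq'\in Q}h^2\bigl(H(i,\bq),H(i,\bq')\bigr)$. The \emph{modulus} of $\cC$ in the game $(r,H)$ is
\[
\Gamma(T)=\sup_{Q}\ \min_{\bp\in\Delta(\cI)}\
\frac{\max_{\bq\in Q}\dist\bigl(r(\bp,\bq),\cC\bigr)}{1/T+\sum_{i\in\cI}p_i\,\omega_i(Q)} .
\]
\end{definition}

The numerator is what the first player risks by playing $\bp$ when he knows only that Nature plays in $Q$. The sum in the denominator measures what he may learn by doing so. Condition~\eqref{eq:APM} says that the ratio can be made zero whenever all the $\omega_i(Q)$ vanish, so $\Gamma$ is a quantitative form of this condition. It is related to the information ratio of~\cite{Lat22} and to the decision-estimation coefficient of~\cite{FRSS22}, both of which concern regret.

\begin{theorem}
\label{th:instance}
For every game $(r,H)$, every closed convex set $\cC$ satisfying~\eqref{eq:APM}, and all $T\geq2$,
\[
\frac{\Gamma(T)}{16N_\cI^2}-R\sqrt T\ \leq\ V_T\ \leq\ c\,(\ln2T)^c\,\Gamma(T)+c\,R\sqrt T ,
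\]
where $c$ depends only on $N_\cI$, $N_\cJ$, and $N_\cH$. The lower bound holds even if the second player must draw his actions independently from a fixed distribution.
\end{theorem}

To this precision, an adaptive opponent is thus no worse than a stationary one.

\subsection{Proof of the lower bound.}

We may assume that $\Gamma(T)>0$. Let $0<g<\Gamma(T)$, let $Q$ be a set for which the minimum in the definition of $\Gamma(T)$ exceeds $g$, and let $a_i=1/T+\omega_i(Q)$. The compact convex sets
\[
\bigl\{\bp\in\Delta(\cI):\ \dist(r(\bp,\bq),\cC)\leq g\ip{a}{\bp}\bigr\},\qquad\bq\in Q,
\]
have an empty intersection. By Helly's theorem, this is already the case for $N_\cI$ elements $\bq_1,\dots,\bq_{N_\cI}$ of $Q$, not necessarily distinct.

We fix a strategy of the first player and denote by $\P_k$ the law of the play when the $J_t$ are drawn independently from $\bq_k$. Let $\eps=1/(4N_\cI)$, and let $\tau$ be the first round at which $\sum_{t\leq\tau}a_{I_t}\geq\eps$. Since $a_i\geq1/T$, we have $\tau\leq T$. The choice of the $\bq_k$, applied to the empirical distribution of $I_1,\dots,I_\tau$, shows that at least one of the events
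\[
A_k=\Bigl\{\dist\Bigl(\sum_{t\leq\tau}r(I_t,\bq_k),\ \tau\cC\Bigr)>g\eps\Bigr\}
\]
always occurs. We fix $k$ such that $\P_1(A_k)\geq1/N_\cI$.

The event $A_k$ depends only on $Y=(I_1,S_1,\dots,I_{\tau-1},S_{\tau-1},I_\tau)$. Given the past observations, an action has the same law under $\P_1$ and $\P_k$. The two laws $\mu,\nu$ of the signal that follows an action $i$ satisfy $\sum_s\sqrt{\mu_s\nu_s}\geq1-a_i/2$. Backward induction on the tree of observations therefore gives
\[
\sum_y\sqrt{\P_1(Y=y)\,\P_k(Y=y)}\ \geq\ \min_y\prod_{t<\tau}(1-a_{I_t}/2)\ \geq\ 1-\eps/2 .
\]
The two laws of $Y$ are thus at Hellinger distance at most $\sqrt\eps$. It follows that $\sqrt{\P_k(A_k)}\geq\sqrt{\P_1(A_k)}-\sqrt\eps$, whence $\P_k(A_k)\geq1/(4N_\cI)$.

Under $\P_k$, the stopped martingale $\sum_{t\leq\tau}(r(I_t,J_t)-r(I_t,\bq_k))$ has second moment at most $R^2T$. The expectation of $D_T$ under $\P_k$ is therefore at least $g\eps/(4N_\cI)-R\sqrt T$. We conclude by letting $g$ tend to $\Gamma(T)$. \qed

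\subsection{Two preliminary results for the upper bound.}

As in the analysis of regret by Lattimore and Szepesv\'ari~\cite{LS19}, we use the minimax theorem to make the strategy of Nature known. The game with $T$ rounds and payoff $D_T$ is finite and has perfect recall. It thus suffices to fix a behavioral strategy of the second player and to find a good reply to it.

Let $\cO_t$ be the $\sigma$--algebra generated by $I_1,S_1,\dots,I_t,S_t$. The first player can now compute the forecast
\[
\sigma_t=\E\bigl[\tH_{J_t}\mid\cO_{t-1}\bigr]\in\cF,
\]
which involves his own strategy only at the rounds before $t$. He then draws $I_t$ from some $\cO_{t-1}$--measurable distribution $\bp_t$. The first lemma says that the forecasts remain accurate after conditioning on any event that is not too unlikely.

\begin{lemma}
\label{lm:info}
Let $A$ be an event of positive probability, determined by the first $T$ rounds. Let $\P'=\P(\,\cdot\mid A)$, and let $\bq'_t$ be the law of $J_t$ given $\cO_{t-1}$ under $\P'$. Then
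\[
\E'\Biggl[\sum_{t=1}^T\sum_{i\in\cI}p_{t,i}\,h^2\bigl(H(i,\bq'_t),\sigma_{t,i}\bigr)\Biggr]\leq4\ln\frac1{\P(A)} .
\]
\end{lemma}

\begin{proof}
We write $\bp\cdot\sigma$ for the distribution $(p_i\sigma_{i,s})_{i,s}$ on $\cI\times\cH$. The inner sum is $h^2(\bp_t\cdot\tH(\bq'_t),\,\bp_t\cdot\sigma_t)$. Let $\cG_{t-1}$ be generated by $\cO_{t-1}$ and $J_1,\dots,J_t$. Under $\P$, the law of $(I_t,S_t)$ is $\bp_t\cdot\tH_{J_t}$ given $\cG_{t-1}$, and it is $\bp_t\cdot\sigma_t$ given $\cO_{t-1}$. Let $\mu_t$ and $\nu_t$ be the respective conditional laws under $\P'$. Since $\KL(\P',\P)=\ln(1/\P(A))$, the chain rule in the two filtrations gives
\[
\E'\sum_t\KL\bigl(\mu_t,\bp_t\cdot\tH_{J_t}\bigr)\leq\ln\frac1{\P(A)}
\qquad\text{and}\qquad
\E'\sum_t\KL\bigl(\nu_t,\bp_t\cdot\sigma_t\bigr)\leq\ln\frac1{\P(A)} .
\]
By joint convexity, $\KL(\nu_t,\bp_t\cdot\tH(\bq'_t))\leq\E'[\KL(\mu_t,\bp_t\cdot\tH_{J_t})\mid\cO_{t-1}]$. The lemma follows, since by the triangle inequality for $h$,
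\[
h^2\bigl(\bp_t\cdot\tH(\bq'_t),\bp_t\cdot\sigma_t\bigr)\leq2\KL\bigl(\nu_t,\bp_t\cdot\tH(\bq'_t)\bigr)+2\KL\bigl(\nu_t,\bp_t\cdot\sigma_t\bigr).\qedhere
\]
\end{proof}

The second lemma is deterministic and is proved in Appendix~\ref{app:pot}. A bound of order $|X|\ln T$ would be immediate. We need one that does not depend on $|X|$, because $\cC$ may have infinitely many supporting directions.

\begin{lemma}
\label{lm:pot}
Let $T\geq2$. Let $X$ be a finite subset of the Euclidean unit ball of $\R^N$, and let $v_{t,k}$, for $t\leq T$ and $k\leq M$, be vectors in this ball. Assume that the functions $f_t(x)=\min_{k\leq M}\ip{v_{t,k}}{x}$ are nonnegative on $X$. Then, for a constant $c_0$ depending only on $N$ and $M$,
\[
\sum_{t=1}^T\ \max_{x\in X}\ \frac{f_t(x)}{1+\sum_{s<t}f_s(x)}\ \leq\ c_0(\ln2T)^{c_0}.
\]
\end{lemma}

\subsection{Proof of the upper bound.}

We first build, for each flag, a schedule of play suited to a stationary opponent with this flag. We then credit each supporting half-space of $\cC$ with the slack that the forecasts predict for it. At each round, the first player goes as far along the schedule as these credits allow.

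By rescaling, we assume that $R=1$. We use the constants
\[
K=2N_\cI N_\cH,\qquad
\delta=(T+1)^{-N_\cI N_\cJ-3},\qquad
\theta=\frac1{8K\ln(1/\delta)},
\]
\[
G=4N_\cI+5\,\Gamma(T)\,(1+N_\cI\log_2T),\qquad
B_0=10N_\cI N_\cJ\,G/\theta .
\]

\noindent\textbf{Step 1: Reduction to finitely many half-spaces.}
The averages $\overline r_t$, for $t\leq T$, can take at most $(T+1)^{N_\cI N_\cJ}$ values. For each such value $z$, let $z'$ be its projection onto $\cC$. Let $u=(z-z')/\|z-z'\|_2$, or $u=0$ if $z\in\cC$, and define $\ell(i,j)=\ip{u}{r(i,j)-z'}$. We denote by $\cL$ the set of these matrices, viewed as bilinear forms on $\R^\cI\times\R^\cJ$. As $\|z'\|_2\leq3$, we have $|\ell(i,j)|\leq4$. In addition, $\ell(\bp,\bq)\leq\dist(r(\bp,\bq),\cC)$ for all mixed actions $\bp$ and $\bq$.

The matrix associated with $z=\overline r_\tau$ satisfies $\tau\dist(\overline r_\tau,\cC)=\sum_{t\leq\tau}\ell(I_t,J_t)$. Hence
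\begin{equation}
\label{eq:reduction}
D_T\leq\max_{\tau\leq T}\max_{\ell\in\cL}\sum_{t\leq\tau}\ell(\bp_t,J_t)
+\max_{\tau\leq T}\Bigl\|\sum_{t\leq\tau}\bigl(r(I_t,J_t)-r(\bp_t,J_t)\bigr)\Bigr\|_2 .
\end{equation}
By Doob's inequality, the last term has expectation at most $2\sqrt T$.

\medskip\noindent\textbf{Step 2: A schedule for each flag.}
We fix $\sigma\in\cF$. A vector $\bn\in[1,\infty)^\cI$ stands for numbers of plays of the actions. We let
\[
|\bn|=\sum_in_i\qquad\text{and}\qquad L_{\bn}(\bq)=\sum_in_i\,h^2\bigl(H(i,\bq),\sigma_i\bigr).
\]
We construct a polygonal path, from $\boldsymbol1=(1,\dots,1)$ to a point with $|\bn|\geq T$, all of whose points $\bn$ satisfy
\begin{equation}
\label{eq:path}
\forall\,\ell\in\cL,\ \ \forall\,\bq\in\Delta(\cJ),\qquad L_{\bn}(\bq)\leq1\ \Longrightarrow\ \ell(\bn,\bq)\leq G .
\end{equation}

Let $\bn^0=\boldsymbol1$, and suppose that $|\bn^k|<T$. The set $Q_k=\{L_{\bn^k}\leq1\}$ is closed and nonempty, and $1/T+\omega_i(Q_k)\leq5/n_i^k$ for all $i$. By definition of $\Gamma(T)$, some $\bp$ satisfies $\ell(\bp,\bq)\leq5\,\Gamma(T)\sum_ip_i/n_i^k$ for all $\ell\in\cL$ and $\bq\in Q_k$. We set
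\[
\bn^{k+1}=\bn^k+\frac{\bp}{\sum_ip_i/n_i^k},
\qquad\text{so that}\qquad
\ell(\bn^{k+1}-\bn^k,\bq)\leq5\,\Gamma(T)\quad\text{for all }\bq\in Q_k .
\]
The relative increments of the coordinates sum to $1$, so the product of the coordinates at least doubles. This product is at most $T^{N_\cI}$ as long as $|\bn^k|<T$. The construction thus stops after at most $1+N_\cI\log_2T$ steps.

Now let $\bn$ lie on the segment $[\bn^k,\bn^{k+1}]$ and let $L_{\bn}(\bq)\leq1$. Since the coordinates are nondecreasing along the path, $\bq$ belongs to $Q_0,\dots,Q_k$. Adding the bounds on the increments to $\ell(\boldsymbol1,\bq)\leq4N_\cI$ proves~\eqref{eq:path}.

\medskip\noindent\textbf{Step 3: An inequality valid for all mixed actions of Nature.}
For $\bn$ on the path, let
\[
P_{\bn}=\Bigl\{\bq\in\Delta(\cJ):\ \ n_i\Bigl(\sqrt{\tH(\bq)_{i,s}}-\sqrt{\sigma_{i,s}}\Bigr)^2\leq1/K\ \ \text{for all }i,s\Bigr\}.
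\]
Each constraint confines a linear function of $\bq$ to an interval. Thus $P_{\bn}$ is a nonempty polytope with at most $M=2^{N_\cJ+K}$ vertices. We have $L_{\bn}\leq1/2$ on $P_{\bn}$ and $L_{\bn}>1/K$ outside it. The \emph{slack} of $\ell$ is
\[
g_{\bn}(\ell)=\min_{\bq\in P_{\bn}}\bigl(G-\ell(\bn,\bq)\bigr),
\]
and it is nonnegative by~\eqref{eq:path}.

The slack is continuous in $\bn$. Indeed, the functions in the constraints are convex and vanish at any $\bq_\sigma$ with flag $\sigma$. If $\lambda\in(0,1]$ and $\lambda\bn'\leq\bn$, we therefore have $\bq_\sigma+\lambda(P_{\bn}-\bq_\sigma)\subseteq P_{\bn'}$. Hence $\bn\mapsto P_{\bn}$ is continuous for the Hausdorff distance.

We claim that
\begin{equation}
\label{eq:global}
\forall\,\ell\in\cL,\ \ \forall\,\bq\in\Delta(\cJ),\qquad
G-\ell(\bn,\bq)\geq g_{\bn}(\ell)\bigl(1-KL_{\bn}(\bq)\bigr).
\end{equation}
For $\bq\in P_{\bn}$, this follows from the definition of the slack. If $\bq\notin P_{\bn}$ and $L_{\bn}(\bq)\leq1$, the left-hand side is nonnegative by~\eqref{eq:path} and the right-hand side is nonpositive. Assume finally that $L_{\bn}(\bq)>1$. Let $\bq_0\in P_{\bn}$ achieve the slack and let $\lambda=1/(2L_{\bn}(\bq))$. By convexity, $L_{\bn}((1-\lambda)\bq_0+\lambda\bq)\leq1$, so that~\eqref{eq:path} gives
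\[
(1-\lambda)\,g_{\bn}(\ell)+\lambda\bigl(G-\ell(\bn,\bq)\bigr)\geq0 .
\]
This reads $G-\ell(\bn,\bq)\geq g_{\bn}(\ell)(1-2L_{\bn}(\bq))$, and the claim follows since $K\geq2$.

\medskip\noindent\textbf{Step 4: The reply of the first player.}
Each $\ell\in\cL$ starts with the credit $B_0(\ell)=B_0$. At round $t$, we consider the path and the slacks associated with the forecast $\sigma_t$. The ratio $\max_\ell g_{\bn}(\ell)/B_{t-1}(\ell)$ is continuous along the path. It starts below $\theta$, because $g_{\boldsymbol1}(\ell)\leq2G$. Let $\bn_t$ be the first point at which it equals $\theta$, or the end of the path if there is no such point. We set
\[
\bp_t=\frac{\bn_t}{|\bn_t|},\qquad
f_t(\ell)=\frac{g_{\bn_t}(\ell)}{|\bn_t|},\qquad
B_t(\ell)=B_{t-1}(\ell)+f_t(\ell).
\]
We divide~\eqref{eq:global} by $|\bn_t|$ and use $g_{\bn_t}(\ell)\leq\theta B_{t-1}(\ell)$. For all $\ell$ and $\bq$, this gives
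\begin{equation}
\label{eq:oneround}
\ell(\bp_t,\bq)\leq\frac{G}{|\bn_t|}-f_t(\ell)+K\theta\,B_{t-1}(\ell)\sum_ip_{t,i}\,h^2\bigl(H(i,\bq),\sigma_{t,i}\bigr).
\end{equation}

We now bound the sum of the first terms. The quantity $f_t(\ell)/B_0$ is the minimum, over the vertices $\bq$ of $P_{\bn_t}$, of the inner products of
\[
\frac{(1,\ell)}{5N_\cI N_\cJ}
\qquad\text{with}\qquad
\frac{5N_\cI N_\cJ}{B_0}\Bigl(\frac{G}{|\bn_t|},\,-\bp_t\otimes\bq\Bigr).
\]
These vectors lie in the unit ball of $\R^{1+N_\cI N_\cJ}$. In particular $f_t(\ell)\leq B_0$, and Lemma~\ref{lm:pot} applies to the functions $f_t/B_0$ along every play. At each round, either $|\bn_t|\geq T$ or $\max_\ell f_t(\ell)/B_{t-1}(\ell)=\theta/|\bn_t|$. Therefore, along every play,
\begin{equation}
\label{eq:Theta}
\sum_{t=1}^T\frac1{|\bn_t|}\leq\Theta,\qquad\text{where}\qquad\Theta=1+\frac{c_0(\ln2T)^{c_0}}{\theta}.
\end{equation}

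\noindent\textbf{Step 5: Large violations are unlikely.}
We fix $\ell\in\cL$, $\tau\leq T$, and $b=2^kB_0$ with $k\in\{0,\dots,T\}$, and consider the event
\[
A=\Bigl\{\sum_{t\leq\tau}\ell(\bp_t,J_t)>G\Theta+B_0\quad\text{and}\quad b\leq B_\tau(\ell)<2b\Bigr\}.
\]
Suppose that $\P(A)\geq\delta$. On $A$ we have $\sum_{t\leq\tau}f_t(\ell)\geq b-B_0$, and $B_{t-1}(\ell)<2b$ for all $t\leq\tau$. We use the notation of Lemma~\ref{lm:info} and recall that $\bp_t$ is $\cO_{t-1}$--measurable. By \eqref{eq:oneround}, \eqref{eq:Theta}, and that lemma,
\[
\E'\sum_{t\leq\tau}\ell(\bp_t,J_t)=\E'\sum_{t\leq\tau}\ell(\bp_t,\bq'_t)
\leq G\Theta-(b-B_0)+8K\theta\,b\ln(1/\delta)=G\Theta+B_0 .
\]
This contradicts the definition of $A$. Hence $\P(A)<\delta$.

\medskip\noindent\textbf{Conclusion.}
Since $B_0\leq B_\tau(\ell)\leq(T+1)B_0$, the values of $b$ cover all cases. There are at most $(T+1)^{N_\cI N_\cJ+2}$ triples $(\ell,\tau,b)$. By a union bound, the first term on the right-hand side of~\eqref{eq:reduction} exceeds $G\Theta+B_0$ with probability at most $1/T$. As $D_T\leq2T$, we obtain
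\[
\E[D_T]\leq G\Theta+B_0+2\sqrt T+2 .
\]
Finally, $G\Theta+B_0\leq c\,(\ln2T)^c\,(1+\Gamma(T))$ for some $c$ depending only on the three cardinalities, and any fixed power of $\ln2T$ is at most a constant times $\sqrt T$. This proves Theorem~\ref{th:instance}. \qed

\section{Application: a continuum of rates in a single game.}
\label{sec:example}

Lattimore~\cite{Lat22} exhibited a finite game in which Rustichini's average regret has the intermediate exponent $3/7$. With curved targets, every intermediate exponent appears, already for the signaling structure of label-efficient prediction.

\begin{example}
\label{ex}
Let $\cJ=\{+1,-1\}$ and $\cI=\{+,-,?\}$. The payoffs and the signals are as follows.
\begin{center}
\begin{tabular}{ccc}
\hline
 & $+1$ & $-1$\\
\hline
$+$ & $(1,1)$ / $\clubsuit$ & $(-1,-1)$ / $\clubsuit$\\
$-$ & $(1,-1)$ / $\clubsuit$ & $(-1,1)$ / $\clubsuit$\\
$?$ & $(1,-1)$ / $\clubsuit$ & $(-1,-1)$ / $\heartsuit$\\
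\hline
\end{tabular}
\end{center}
For $\beta\in[1,2)$, the target is $\cC_\beta=\{(z,w)\in\R^2:\ w\geq|z|^\beta\}$.
\end{example}

\begin{corollary}
In Example~\ref{ex}, the set $\cC_\beta$ is approachable, and there is a constant $c$ such that for all large $T$,
\[
c^{-1}\,T^{-\beta/(\beta+2)}\ \leq\ V_T/T\ \leq\ c\,(\ln T)^c\,T^{-\beta/(\beta+2)} .
\]
Every exponent in $[1/3,1/2)$ thus occurs. The case $\beta=1$ shows that the rate $T^{-1/3}$ of Theorem~\ref{th:main} cannot be improved.
\end{corollary}

\begin{proof}
We identify a mixed action of Nature with its mean $z\in[-1,1]$, which is determined by the flag. Playing the sign of $z$ yields $(z,|z|)\in\cC_\beta$, so~\eqref{eq:APM} holds. By Theorem~\ref{th:instance}, it suffices to show that $\Gamma(T)$ is of order $T^{2/(\beta+2)}$.

If the elements of $Q$ are all nonnegative or all nonpositive, the ratio defining $\Gamma(T)$ can be made zero. Otherwise, let $\eps$ be the diameter of $Q$, so that $|z|\leq\eps$ on $Q$ and $\omega_?(Q)\geq\eps^2/4$. The uniform distribution on $\{+,-\}$ gives a ratio of at most $T\eps^\beta$, and the action $?$ gives a ratio of at most $8/\eps^2$. Hence $\Gamma(T)\leq8\,T^{2/(\beta+2)}$.

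Conversely, let $\eps=T^{-1/(\beta+2)}$ and $Q=\{-\eps,\eps\}$. Then $\omega_+(Q)=\omega_-(Q)=0$ and $\omega_?(Q)=2(1-\sqrt{1-\eps^2})\leq2\eps^2$. If $\bp$ puts the weight $\gamma$ on the action $?$, the second coordinate of the payoff is at most $-\gamma$ against one of the two elements of $Q$. The tangents to the boundary of $\cC_\beta$ at $z=\pm\eps$ have slopes at most $2$ in absolute value, so this payoff is at distance at least $(\eps^\beta+\gamma)/\sqrt5$ from $\cC_\beta$. Therefore
\[
\Gamma(T)\geq\min_{\gamma\in[0,1]}\frac{\eps^\beta+\gamma}{\sqrt5\,(\eps^{\beta+2}+2\gamma\eps^2)}\geq\frac1{5\eps^2}=\frac15\,T^{2/(\beta+2)} .\qedhere
\]
\end{proof}

\paragraph{What remains open.}
For a general convex set in a general game, the per-round complexity of the strategy of Figure~\ref{fig:strat} is polynomial in $T$, and we do not know whether it can be made constant. The upper bound of Theorem~\ref{th:instance} rests on the minimax theorem and provides no efficient strategy. The power of the logarithm in it is large. That theorem also does not distinguish between rates faster than $T^{-1/2}$.

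\appendix

\section{Proof of Lemma~\ref{lm:dev}.}
\label{app:dev}

Let $a=\sqrt{\beta n\nu/2}$ and $\phi=\sqrt{a^2+\Psi}$. The function $\phi$ is $1$--Lipschitz for the norm, and $\phi\geq\max\{a,\|\cdot\|\}$. By concavity of the square root and smoothness of the norm,
\[
\E_t\,\phi(Z_t)\leq\phi(Z_{t-1})+\frac{\E_t\bigl[\ip{\nabla\Psi(Z_{t-1})}{\Delta_t}+\beta\|\Delta_t\|^2\bigr]}{2\phi(Z_{t-1})}
\leq\phi(Z_{t-1})+\frac{\beta\nu}{2a} .
\]
For $t\leq n$, it follows that $\|Z_t\|\leq2a+M_t$, where $M_t=\sum_{s\leq t}(\phi(Z_s)-\E_s\phi(Z_s))$. This martingale has increments bounded by $2b$ and conditional variances bounded by $\nu$. Freedman's inequality~\cite{Fre75} gives, for all $x>0$,
\[
\P\Bigl\{\max_{t\leq n}M_t\geq x\Bigr\}\leq\exp\Bigl(-\frac{x^2}{2(n\nu+2bx/3)}\Bigr).
\]
The right-hand side is at most $e^{-\zeta}$ for $x=\sqrt{2n\nu\zeta}+2b\zeta$. \qed

\section{Proof of Lemma~\ref{lm:pot}.}
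\label{app:pot}

The sum in the lemma is a sequential analogue of the total sensitivity studied for coresets; see Varadarajan and Xiao~\cite{VX12}. Steps~1 and~2 below adapt the eluder dimension arguments of Russo and Van Roy~\cite{RVR13}, which would suffice for $M=1$. Step~3 is a Ramsey argument in the manner of Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir~\cite{APPRS05}. It uses the following density theorem, which goes back to~\cite{APPRS05} and is a special case of Corollary~1.2 of Fox, Pach, and Suk~\cite{FPS16}. (Repeated vectors are made distinct by adding a dummy coordinate.)

\begin{fact}
For all $N$ and $M$ there is $\eta>0$ with the following property. Let $(v_s)_{s\in S_1}$ and $(x_t)_{t\in S_2}$ be finite families in $\R^N$, and let $\alpha\in\R$. Assume that $\ip{v_s}{x_t}\leq\alpha$ for at least $|S_1||S_2|/M$ pairs $(s,t)$. Then there are subsets $S'_1\subseteq S_1$ and $S'_2\subseteq S_2$, with $|S'_1|\geq\eta|S_1|$ and $|S'_2|\geq\eta|S_2|$, such that this inequality holds on all of $S'_1\times S'_2$.
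\end{fact}

Let $m$ be the least integer with $(3/2)^m>(1+T^3)^N$, so that $m=O(N\ln T)$, and let $\eps=m^{-1/2}$.

\medskip\noindent\textbf{Step 1: Grouping the rounds.}
Let $x_t$ achieve the maximum in the $t$--th term, and let $a_t=f_t(x_t)\in[0,1]$ and $b_t=1+\sum_{s<t}f_s(x_t)\in[1,T]$. The rounds with $a_t<1/T$ contribute at most $1$ to the sum. The other rounds fall into at most $(1+\log_2T)^2$ classes of the form
\[
\{t:\ a\leq a_t<2a,\ \ b\leq b_t<2b\},\qquad\text{where}\quad1/T\leq a\leq1\leq b .
\]
We fix a class. For each $t$ in it, at most $2b/(\eps a)$ rounds $s<t$ satisfy $f_s(x_t)>\eps a$. By assigning the rounds greedily in increasing order, we can thus split the class into at most $3b/(\eps a)$ groups, within each of which
\begin{equation}
\label{eq:group}
f_t(x_t)\geq a\qquad\text{and}\qquad f_s(x_t)\leq\eps a\quad\text{whenever }s<t .
\end{equation}
If every group has at most $n$ elements, the class contributes at most $(3b/(\eps a))\,n\,(2a/b)=6n\sqrt m$. It thus suffices to bound the size of a group by a polynomial in $m$ that depends only on $N$ and $M$.

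\medskip\noindent\textbf{Step 2: Homogeneous sets are small.}
Call a subset of a group $k$--homogeneous if $\ip{v_{s,k}}{x_t}\leq\eps a$ for all $s<t$ in it. We show that such a set has fewer than $m$ elements.

Otherwise $m\leq T$, and we relabel $m$ of its pairs $(v_{t,k},x_t)$, in order, as $(v_1,x_1),\dots,(v_m,x_m)$. We have $\ip{v_l}{x_l}\geq a$, and $0\leq\ip{v_{l'}}{x_l}\leq\eps a$ for $l'<l$. The matrices $A_l=a^2\mathrm{Id}+\sum_{l'<l}v_{l'}v_{l'}^\top$ therefore satisfy $x_l^\top A_lx_l\leq2a^2$. By the Cauchy--Schwarz inequality, $v_l^\top A_l^{-1}v_l\geq1/2$, whence $\det A_{l+1}\geq(3/2)\det A_l$. It follows that
\[
(3/2)^m\leq\frac{\det A_{m+1}}{\det A_1}\leq(1+m/a^2)^N\leq(1+T^3)^N,
\]
which contradicts the choice of $m$.

\medskip\noindent\textbf{Step 3: Large groups contain large homogeneous sets.}
For a subset $S$ of a group, let $w_k(S)$ be the largest size of a $k$--homogeneous subset of $S$. Let $\Lambda\geq2/\eta$ be an even integer. We prove by induction on $l\geq0$ that
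\[
|S|\geq\Lambda^l\quad\Longrightarrow\quad\prod_{k=1}^Mw_k(S)\geq2^l .
\]
This is clear for $l=0$. For $l\geq1$, we split $S$ into an earlier part $S_1$ and a later part $S_2$, each of size at least $\Lambda^l/2$. By~\eqref{eq:group}, there is an index $k$ such that $\ip{v_{s,k}}{x_t}\leq\eps a$ for at least $|S_1||S_2|/M$ pairs in $S_1\times S_2$. The Fact provides subsets $S'_1$ and $S'_2$, of size at least $\Lambda^{l-1}$, such that this holds on all of $S'_1\times S'_2$. Then
\[
w_k(S)\geq w_k(S'_1)+w_k(S'_2)\geq2\sqrt{w_k(S'_1)\,w_k(S'_2)},
\]
while $w_{k'}(S)\geq\sqrt{w_{k'}(S'_1)\,w_{k'}(S'_2)}$ for the other indices $k'$. Multiplying these inequalities completes the induction.

By Step~2, the product is always smaller than $m^M$. A group therefore has fewer than $\Lambda^{\lceil M\log_2m\rceil}\leq\Lambda\,m^{M\log_2\Lambda}$ elements, as required. \qed

\end{document}
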